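\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ntn}[theorem]{Notation}
\newenvironment{restated}[1]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1.}]\itshape}{\end{trivlist}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\step}{step}
\DeclareMathOperator{\enc}{enc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\title{Equations in virtually special groups: languages and decidability}
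\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evetts and Levine proved that the solutions to a system of equations in a virtually abelian group form an EDT0L language. We extend this to every group that acts geometrically and virtually specially on a CAT(0) cube complex, and to all graph products of such groups and virtually abelian groups. Inequations are allowed and the construction is effective, so these groups have decidable existential theory. The main step is the solution of twisted equations in trace monoids. We also show that multivariable finite-state automata describe all solution sets only when the group is virtually abelian.
\end{abstract}

\maketitle

\section{Introduction}

Given a group $G$ and a word $w$ in variables, their inverses and elements of $G$, we call $w=1$ an \emph{equation} and $w\neq1$ an \emph{inequation}. One may ask whether a finite system of these has a solution, and, more ambitiously, for a description of all of its solutions. Ciobanu, Diekert and Elder \cite{CDE} described the solutions in free groups as EDT0L languages, that is, languages produced by iterating finitely many substitutions under the control of a finite automaton. The same description is now known for virtually free groups \cite{DE}, hyperbolic groups \cite{CE}, and right-angled Artin and Coxeter groups \cite{DJKT}.

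Evetts and Levine \cite{EL} treated virtually abelian groups. They showed that solution sets are accepted by multivariable finite-state automata, and hence are EDT0L, and that they have rational growth series. These results have since been extended to all rational subsets \cite{CEv}, and to length and other constraints \cite{CEL}. The conjecture of \cite{EL} on multivariate growth was proved by Nakamura \cite{Nakamura}. Our aim is to enlarge the class of groups in the EDT0L theorem.

Virtually abelian and virtually free groups are both finite extensions of right-angled Artin groups, and passing to a finite extension is the difficult step. It leads to \emph{twisted} equations, in which automorphisms are applied to the variables. For $\Z^k$ these are linear. For free groups they were solved in \cite{DG} and described in \cite{DE}. Ciobanu, Holt and Rees \cite{CHR} obtained decidability for groups that are virtually direct products of hyperbolic groups, and Levine \cite{Levine} obtained EDT0L solutions there. In Section~\ref{sec:traces} we solve twisted equations in the presence of arbitrary partial commutation.

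\begin{restated}{Theorem \ref{thm:traces}}
Consider a system of equations with recognisable constraints in a trace monoid, twisted by symmetries of the commutation graph and by reversal. Its solution set is the image of an effectively constructible EDT0L relation.
\end{restated}

Say that $G$ is a \emph{virtually special cubulated group} if it acts properly and cocompactly on a CAT(0) cube complex, and some finite index subgroup acts freely with special quotient. Let $\cG$ be the smallest class that contains these groups and the finitely generated virtually abelian groups, and is closed under finite graph products and finite index subgroups. Our main result is proved in Section~\ref{sec:groups}.

\begin{restated}{Theorem \ref{thm:main}}
Every group in $\cG$ has a regular normal form with respect to which the solution language of every finite system of equations and inequations is an effectively constructible EDT0L language. It is decidable whether such a system has no, finitely many or infinitely many solutions.
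\end{restated}

The class $\cG$ contains the extensions of right-angled Artin groups by graph symmetries and inversions, and all Coxeter groups with no irreducible affine parabolic subgroup of rank at least three (Corollary~\ref{cor:examples}). To our knowledge even the decidability of equations is new for these two families in general. An example is the right-angled Artin group of the pentagon, extended by a rotation. For graph products, decidability is known to pass up from the vertex groups \cite{DL}, while an EDT0L description is proposed as a next step in \cite{DJKT}. We obtain it for vertex groups in $\cG$.

The stronger conclusion of \cite{EL}, in terms of automata, cannot be extended at all.

\begin{restated}{Proposition \ref{prop:converse}}
If the solutions of $XY=1$ in a finitely generated group are accepted by a multivariable finite-state automaton, with respect to some normal form, then the group is virtually abelian.
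\end{restated}

We prove Theorem~\ref{thm:traces} by reduction to the theorem of Diekert and Elder \cite{DE} on twisted word equations. Untwisted trace equations were reduced to word equations by Matiyasevich \cite{Mat} and by Diekert and Muscholl \cite{DM}. Their normal forms give priority to some letters over others, and a twist does not respect this. Our new ingredient is a way of cutting a trace into blocks that respects every symmetry and is almost compatible with concatenation (Proposition~\ref{prop:blocks}). It plays the role of the canonical representatives of Rips and Sela \cite{RS}. The boundedly many blocks that a product disturbs are then treated separately, much as syllables are in the work of Diekert and Lohrey \cite{DL}. Unlike \cite{DE,DJKT,EL}, we give no space bounds.

\section{Preliminaries}

\begin{ntn}
Functions are written on the left. Groups are finitely generated and alphabets are finite. A \emph{normal form} for $G$ over a finite monoid generating set $S$ is a map $\eta\colon G\to S^*$ choosing a word for each element. It is \emph{regular} if $\eta(G)$ is a regular language.
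\end{ntn}

\subsection{Trace monoids}
The facts in this subsection can be found in \cite{Traces}. Let $I$ be a symmetric irreflexive relation on an alphabet $\Sigma$. Letters related by $I$ are \emph{independent}, and all other pairs are \emph{dependent}. The \emph{trace monoid} $M=M(\Sigma,I)$ is the quotient of $\Sigma^*$ in which independent letters commute. It is cancellative. We write $\supp x$ for the set of letters of a trace $x$, and put $M_r=\{x\in M : |\supp x|\leq r\}$.

Order the positions of a word by the reflexive transitive closure of the relation ``$p$ is to the left of $q$ and their letters are dependent''. This labelled poset depends only on the trace $x$, and its linear extensions are the words representing $x$. Positions with dependent letters are comparable. Factorisations $x=yz$ correspond to down-sets $D$, the posets of $y$ and $z$ being those induced on $D$ and its complement. A position labelled $c$ is a \emph{$c$-position}.

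A subset of $M$ is \emph{recognisable} if it is a union of fibres of a homomorphism to a finite monoid. Equivalently, the set of all words representing its elements is regular. Singletons and the sets $\{x:\supp x=\Sigma'\}$ are recognisable, as are Boolean combinations of recognisable sets.

\subsection{Twisted equations}
\begin{dfn}
The group of \emph{twists} of $M$ is $\Phi=\Aut(\Sigma,I)\times\{\pm1\}$. The twist $(\theta,1)$ applies $\theta$ to each letter of a trace. The \emph{reversing} twist $(\theta,-1)$ does the same and also reverses the trace.

A \emph{twisted system} consists of finitely many variables, equations and constraints. Each side of an equation is a product of symbols $\varphi X$, with $\varphi\in\Phi$ and $X$ a variable. Each constraint has the form $X\in L$ with $L$ recognisable. A solution has \emph{width at most $r$} if all its values lie in $M_r$. A subset of $M^n$ is \emph{Diophantine} if it is a finite union of projections of solution sets of twisted systems.
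\end{dfn}

A constant, or an empty side, is shorthand for a variable constrained to a singleton. Diophantine conditions are closed under conjunction, disjunction and existential quantification. A system is \emph{basic} if every equation has the form $X=YZ$ or $X=\varphi Y$.

\begin{lem}\label{lem:basic}
From a twisted system $\cS$ one can compute finitely many basic systems, whose variables include those of $\cS$, with the following properties. Their solutions restrict to solutions of $\cS$, and every solution of $\cS$ of width at most $r$ extends to a solution of width at most $r$ of one of them.
\end{lem}

\begin{proof}
Name each symbol $\varphi X$ by a new variable. By Levi's lemma \cite{Traces}, $x_1\cdots x_m=y_1\cdots y_n$ holds if and only if there are traces $z_{ij}$ with
\[
x_i=z_{i1}\cdots z_{in},\qquad y_j=z_{1j}\cdots z_{mj},\qquad \supp z_{ij}\times\supp z_{kl}\subseteq I\quad(i<k,\ j>l).
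\]
Take one system for each admissible choice of supports, and name the partial products in the first two families of equations. Each new variable stands for a factor of a twist of an old one, so the width does not increase.
\end{proof}

\subsection{EDT0L languages}
\begin{dfn}
A set $R\subseteq(\Sigma^*)^n$ is an \emph{EDT0L relation} if there are an alphabet $C\supseteq\Sigma$, \emph{start letters} $d_1,\ldots,d_n\in C$, and a finite automaton (the \emph{control}) with edges labelled by endomorphisms of $C^*$, such that $R$ is the set of tuples obtained from $(d_1,\ldots,d_n)$ by applying in turn the labels along an accepting path. When $n=1$ we call $R$ an \emph{EDT0L language}.
\end{dfn}

This is effectively equivalent to the classical definition of EDT0L languages \cite{Asveld}, for which emptiness and finiteness are decidable \cite{JS}.

\begin{lem}\label{lem:closure}
EDT0L relations are effectively closed under the following operations:
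\begin{enumerate}
\item finite union, and replacing each tuple by a tuple of fixed words in its entries and in constant letters;
\item passing from $R\subseteq(\Omega^*)^n$ and $R'\subseteq(\Sigma^*)^\Omega$ to
\[\{(f(w_1),\ldots,f(w_n)) : (w_1,\ldots,w_n)\in R,\ f\in R'\},\]
where $f$ is regarded as a homomorphism $\Omega^*\to\Sigma^*$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), add new start letters and an initial edge leading to each old control. Constants are held as new letters until a final edge. For (2), run the control of $R$, send each letter of $\Omega$ to the corresponding start letter of $R'$, and run the control of $R'$.
\end{proof}

The deep result on which we rely is the main theorem of the first part of \cite{DE}.

\begin{theorem}[Diekert--Elder]\label{thm:DE}
Let $A$ be an alphabet with a fixed-point-free involution, extended to $A^*$ by $\overline{uv}=\bar v\bar u$. Let $H$ be a group of permutations of $A$ that commute with the involution. Given a finite system of word equations in constants and symbols $hX$ and $h\overline X$ $(h\in H)$, with regular constraints, one can construct its set of solutions as an EDT0L relation.
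\end{theorem}

\begin{cor}\label{cor:words}
The solution set of a twisted system in a free monoid $\Omega^*$ is an effectively constructible EDT0L relation.
\end{cor}

\begin{proof}
Take $A=\Omega\times\{0,1\}$, $\overline{(c,i)}=(c,1-i)$ and $H=\operatorname{Sym}(\Omega)$. The embedding $c\mapsto(c,0)(c,1)$ has regular image, and turns twists into the maps $hX$ and $h\overline X$. Apply Theorem~\ref{thm:DE}, and then the homomorphism $(c,0)\mapsto c$, $(c,1)\mapsto\varepsilon$.
\end{proof}

A \emph{transducer} is a deterministic finite automaton whose head moves left and right on $\vdash w\dashv$, writing an output word at each step. It starts on $\vdash$ and finishes by moving off the right-hand end. It is \emph{one-way} if it only moves right. The next lemma goes back to \cite{ERS}; we include a proof.

\begin{lem}\label{lem:transducer}
If a transducer finishes on every word of an EDT0L language $L$, then its outputs on $L$ form an effectively constructible EDT0L language.
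\end{lem}

\begin{proof}
Include the end markers in the words of $L$, and let $C$ and $d$ be its alphabet and start letter. An \emph{entry} is a pair consisting of a state of the transducer and a direction. The \emph{behaviour} $\gamma_u$ of $u\in C^*$ is the partial map sending $e$ to $e'$ if the head, having moved onto $u$ as prescribed by $e$, first moves off $u$ as prescribed by $e'$. Let $o_u(e)$ be the word written meanwhile. The empty word has the identity behaviour, and the head gets stuck on letters it cannot read.

There are finitely many behaviours. If $u=u_1\cdots u_k$, then the $\gamma_{u_i}$ determine $\gamma_u$. When $\gamma_u(e)$ is defined, they also determine the finite list $(i_1,e_1),\ldots,(i_m,e_m)$ of visits of the head to the factors, and $o_u(e)=o_{u_{i_1}}(e_1)\cdots o_{u_{i_m}}(e_m)$.

We use new letters $(c,e)$, for $c\in C$ and $e$ an entry. The new control has states $(p,B)$, where $p$ is an old state and $B$ assigns a behaviour to each letter of $C$. An old edge from $p$ to $p'$ labelled $h$ gives an edge from $(p,B)$ to $(p',B')$ whenever, for all $c$, $B(c)$ is the behaviour determined by $B'$ along $h(c)=c_1\cdots c_k$. Its label sends $(c,e)$ to $(c_{i_1},e_1)\cdots(c_{i_m},e_m)$, or to $\varepsilon$ if $B(c)(e)$ is undefined. The state $(p,B)$ is initial if $p$ is. For $p$ accepting, an edge labelled $(c,e)\mapsto o_c(e)$ leads from $(p,\,c\mapsto\gamma_c)$ to the unique new accept state.

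Each old accepting path lifts uniquely, working backwards from its end. By the same backward induction, if $c$ becomes $u$ along the rest of the path, then $B(c)=\gamma_u$, and $(c,e)$ becomes $o_u(e)$ whenever this is defined. We take $(d,e_0)$ as start letter, where $e_0$ is the initial entry.
\end{proof}

Fix an order on $\Sigma$, and let $\lex(x)$ be the lexicographically least word representing the trace $x$. The definability used below is standard; compare \cite{EM}.

\begin{lem}\label{lem:lex}
The language $\lex(M)$ is regular, and some transducer converts every word representing a trace $x$ into $\lex(x)$.
\end{lem}

\begin{proof}
If a monadic second-order formula defines a linear order on the positions of every word, then a transducer rearranges the letters into that order \cite{EH}. Moreover, the words already in that order form a regular language, by B\"uchi's theorem. So it is enough to define the order of $\lex(x)$ by such a formula.

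Let the letters be $a_1>\cdots>a_k$. Begin with all positions in one class. At stage $i$, split each class $E$ into an ordered list of classes, according to the number of $a_i$-positions of $E$ that are at or below a given position. Each stage is definable, because the partial order is definable and the sets being counted are nested.

The word $\lex(x)$ is obtained by repeatedly removing the minimal position with the least letter. We claim that after stage $i$ it lists the classes in order, and that any position with a letter in $\{a_1,\ldots,a_i\}$ is the least element of its class. Given this for $i-1$, an $a_i$-position of $E$ is removed only when it is the sole minimal position left in $E$, that is, when all remaining positions of $E$ lie above it. This gives the claim for $i$. After stage $k$ the classes are singletons.
\end{proof}

\subsection{Special cube complexes}\label{sub:special}
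We use \emph{special} for what Haglund and Wise \cite{HW08} call $A$-special. For compact complexes the variants of the definition agree up to finite covers, and finite covers of special complexes are special.

Let $Y$ be a compact special cube complex with universal cover $\widetilde Y$. Let $\Sigma_0$ be the set of oriented hyperplanes of $Y$, and let $a\mapsto\bar a$ reverse orientation. Declare two letters independent if their hyperplanes are distinct and cross. This defines a trace monoid $M^0$, and a right-angled Artin group $A_Y$ in which $\bar a=a^{-1}$. We extend the bar to a reversing twist of $M^0$.

A word is \emph{reduced} if it has no factor $au\bar a$ with all letters of $u$ independent of $a$. This is a regular condition. The reduced words are the geodesics of $A_Y$, and those representing a given element form a single trace. Since the Cayley graph is median, reduced traces satisfy $xy=z$ in $A_Y$ if and only if there are $P,Q,R\in M^0$ with
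\begin{equation}\label{eq:tripod}
x=PR,\qquad y=\overline RQ,\qquad z=PQ
\end{equation}
(this is the reduction used in \cite{DM}).

Label each oriented edge of $Y$ and $\widetilde Y$ by its oriented hyperplane in $Y$. This gives a local isometry from $Y$ to the Salvetti complex of $A_Y$ \cite[Theorem 4.2]{HW08}. Hence $\widetilde Y$ embeds, preserving labels, as a convex subcomplex of the universal cover of the Salvetti complex. In particular, edges leaving a vertex have distinct labels. For vertices $p,q$ of $\widetilde Y$, the labels of the geodesic edge paths from $p$ to $q$ are exactly the words representing one reduced trace, which we denote by $\lambda(p,q)$.

\subsection{Languages of solutions}
\begin{dfn}
Let $\eta$ be a normal form for $G$. The \emph{solution language} of a system in $n$ variables is the set of words $\eta(g_1)\#\cdots\#\eta(g_n)$, where $(g_1,\ldots,g_n)$ ranges over its solutions.
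\end{dfn}

\section{Twisted equations in trace monoids}\label{sec:traces}

We solve twisted systems by induction on width. Each trace of width $r$ is cut into blocks, which are bounded products of traces of smaller width. An equation between traces then splits into an equation between sequences of blocks and an equation involving boundedly many blocks.

\subsection{Cutting a trace into blocks}
Fix $r\geq2$, and put $\ell=2r$ and $\kappa=\ell\,|\Sigma|^\ell$.

\begin{dfn}
A \emph{route} is a word $w=c_1\cdots c_\ell$ that uses exactly $r$ letters, and in which consecutive letters are distinct and dependent. A \emph{$w$-chain} in a trace is a sequence of positions $s_1<\cdots<s_\ell$ with letters $c_1,\ldots,c_\ell$.

A \emph{$w$-marker} is a pair $(p,q)$ joined by a $w$-chain, such that no other pair $(p',q')$ with $p\leq p'$ and $q'\leq q$ is joined by a $w$-chain. Markers for different routes are counted as different. A marker $(p,q)$ lies \emph{below} a position $s$ if $q\leq s$, and \emph{above} $s$ if $s\leq p$. It \emph{straddles} a down-set $D$ if $p\in D$ and $q\notin D$.
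\end{dfn}

A set of $r$ letters is the letter set of a route exactly when its dependence graph is connected, as one sees by walking around a spanning tree. Every $w$-chain has a $w$-marker between its ends. Whether $(p,q)$ is a marker depends only on the interval $[p,q]$, so the markers of a prefix or suffix of $x$ are the markers of $x$ with both ends in it. If $x\in M_r$, then the interval of any marker contains every letter of $x$.

\begin{lem}\label{lem:markers}
Let $x\in M_r$, and let $s$ be a position of $x$.
\begin{enumerate}
\item The $w$-markers for a route $w$ can be listed as $(p_1,q_1),\ldots,(p_m,q_m)$, with both coordinates strictly increasing, and $q_j<p_{j+\ell}$ whenever $j+\ell\leq m$.
\item At most $\kappa$ markers straddle any given down-set.
\item All but at most $2\kappa$ markers lie above or below $s$.
\item If at least $\ell\kappa$ markers lie above $s$, then for every route $w$ with letters in $\supp x$ some $w$-marker lies above $s$.
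\end{enumerate}
\end{lem}

\begin{proof}
(1) The first coordinates have the same letter, so they are comparable, and likewise the second coordinates. Distinct $w$-markers are not nested, which gives the listing.

Put $s^j_1=p_j$, and let $s^j_{i+1}$ be the least $c_{i+1}$-position above $s^j_i$. This greedy chain is termwise below every $w$-chain starting at $p_j$, so it exists, and $s^j_\ell=q_j$ by minimality. By induction $s^j_i\leq s^{j+1}_i$. The inequality is strict, since otherwise $q_j=q_{j+1}$.

The positions $s^j_{i+1}$ and $s^{j+1}_i$ are distinct and comparable. If $s^{j+1}_i<s^j_{i+1}$, then greediness would give $s^{j+1}_{i+1}\leq s^j_{i+1}$, which is false. So $s^j_{i+1}<s^{j+1}_i$, and
\[
q_j=s^j_\ell<s^{j+1}_{\ell-1}<\cdots<s^{j+\ell-1}_1=p_{j+\ell-1}<p_{j+\ell}.
\]

(2) By (1), the indices of two straddling $w$-markers differ by less than $\ell$. There are at most $|\Sigma|^\ell$ routes.

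(3) The interval of a marker $(p,q)$ contains a position with the same letter as $s$, so $p\leq s$ or $s\leq q$. In the first case the marker lies below $s$ or straddles $\{u:u\leq s\}$. In the second it lies above $s$ or straddles $\{u:u\not\geq s\}$. Now apply (2).

(4) Some route has at least $\ell^2$ markers above $s$. By (1), we can choose $\ell$ of them, each ending strictly below the start of the next. Choosing a $c_i$-position in the $i$th interval gives a $w$-chain above $s$, and hence a $w$-marker.
\end{proof}

Twists act on finite sequences of traces termwise, with reversing twists also reversing the sequence. We write concatenation of sequences as juxtaposition.

\begin{proposition}\label{prop:blocks}
There is a computable constant $K$, and for each $x\in M_r$ a sequence $\beta(x)$ of non-trivial traces (its \emph{blocks}) with product $x$, such that:
\begin{enumerate}
\item $\beta(\varphi x)=\varphi\beta(x)$ for all $\varphi\in\Phi$;
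\item every block is a product of $K$ elements of $M_{r-1}$;
\item if $x=yz\in M_r$, then there are sequences $\mathbf u,\mathbf v$, and sequences $\mathbf x,\mathbf y,\mathbf z$ of length at most $K$, with
\[
\beta(x)=\mathbf u\,\mathbf x\,\mathbf v,\qquad\beta(y)=\mathbf u\,\mathbf y,\qquad\beta(z)=\mathbf z\,\mathbf v.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $J=2(\ell+2)\kappa$ and $K=2J+2\kappa$. Let $N_x$ be the number of markers of $x$. Define the \emph{height} of a position $s$ by
\[
\tau_x(s)=\#\{\text{markers below }s\}+\#\{\text{markers not above }s\}\in[0,2N_x].
\]
A marker contributes $2$ if it lies below $s$, $0$ if it lies above $s$, and $1$ otherwise. Each contribution is non-decreasing in $s$. So the non-empty level sets of $\tau_x$, in increasing order, give a factorisation of $x$. This is $\beta(x)$.

(1) Twists carry routes to routes and markers to markers. A non-reversing twist preserves heights, and a reversing twist replaces $\tau_x$ by $2N_x-\tau_x$.

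(2) A marker $(p,q)$ contributes $0$ to $\tau_x(p)$ and $2$ to $\tau_x(q)$, so $\tau_x(p)<\tau_x(q)$. Level sets are convex, so a block $b$ contains no $w$-chain for any route $w$. We may assume that $|\supp b|=r$. If the dependence graph of $\supp b$ is disconnected, then $b$ is a product of two elements of $M_{r-1}$.

Otherwise choose a route $c_1\cdots c_\ell$ with letter set $\supp b$. Working in $b$, let $s_1$ be the least $c_1$-position, and $s_{i+1}$ the least $c_{i+1}$-position above $s_i$. This stops at some $s_j$ with $j<\ell$. Let $V_0$ be the set of all positions of $b$, let $V_i=\{u\in V_0:u\geq s_i\}$ for $1\leq i\leq j$, and let $V_{j+1}=\varnothing$. These are nested up-sets, and $V_i\setminus V_{i+1}$ contains no $c_{i+1}$-position. So $b$ is a product of $j+1\leq K$ elements of $M_{r-1}$, and we pad with trivial factors.

(3) Let $D$ be the down-set corresponding to $y$, and put $c=2N_y-J$. We make three observations.

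First, $\tau_x(s)\geq\tau_y(s)$ for $s\in D$, since markers of $y$ are markers of $x$.

Second, suppose that $s\notin D$. No marker of $y$ lies above $s$, so Lemma~\ref{lem:markers}(3) gives $\tau_x(s)\geq2(N_y-2\kappa)>c$.

Third, suppose that $s\in D$ and $\tau_y(s)\leq c$. We claim that $\tau_x(s)=\tau_y(s)$. If $m$ markers of $y$ lie above $s$, then Lemma~\ref{lem:markers}(3) gives $2(N_y-m-2\kappa)\leq c$, so $m\geq\ell\kappa$. In particular $\supp y=\supp x$. Let $(p,q)$ be a $w$-marker of $x$ that is not a marker of $y$, so that $q\notin D$. By Lemma~\ref{lem:markers}(4), $y$ has a $w$-marker $(p',q')$ above $s$. As $q'\in D$ we have $q'<q$, and so $s\leq p'<p$ by Lemma~\ref{lem:markers}(1). Thus $(p,q)$ contributes $0$ to $\tau_x(s)$, proving the claim.

It follows that $x$ and $y$ have the same blocks of height at most $2N_y-J$. These form $\mathbf u$, and $y$ has at most $J$ further blocks. Applying this to the reversed traces, the blocks of $x$ of height at least $2N_x-2N_z+J$ form a final segment $\mathbf v$ of $\beta(z)$, and $z$ has at most $J$ further blocks. By Lemma~\ref{lem:markers}(2),
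\[
N_y+N_z\leq N_x\leq N_y+N_z+\kappa.
\]
So the two ranges of heights are disjoint, and at most $2J+2\kappa$ heights lie between them.
\end{proof}

\subsection{Reduction to word equations}
We also need a symmetric way to write a single block as a word. Let $\Delta$ be the set of non-empty sets of pairwise independent letters. The group $\Phi$ permutes $\Delta$, and it acts on $\Delta^*$ with reversing twists also reversing words. On the positions of a trace $b$, the function
\[
s\mapsto\#\{u:u<s\}-\#\{u:u>s\}
\]
is strictly increasing, so its level sets are antichains. Listing their letter sets in order gives a word $\step(b)\in\Delta^*$ whose product is $b$. Reversal negates the function, so $\step(\varphi b)=\varphi\step(b)$ for all $\varphi\in\Phi$.

\begin{theorem}\label{thm:traces}
Given a twisted system $\cS$ in $M=M(\Sigma,I)$ with $n$ variables, one can construct an EDT0L relation $R\subseteq(\Sigma^*)^n$ whose image in $M^n$ is the solution set of $\cS$.
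\end{theorem}

\begin{proof}
We prove the following by induction on $r\geq1$: for every $\cS$ one can construct an EDT0L relation whose image consists of solutions, and includes all solutions of width at most $r$. The theorem is the case $r=|\Sigma|$. At each stage we may assume that $\cS$ is basic, by Lemmas~\ref{lem:basic} and~\ref{lem:closure}.

For $r=1$, read $\cS$ as a twisted system in $\Sigma^*$, with the constraints pulled back. Its solutions map to solutions in $M$. A trace in $M_1$ has only one representative, so every solution of width at most $1$ arises in this way. Corollary~\ref{cor:words} applies.

Now let $r\geq2$. Fix a homomorphism $\mu\colon M\to N$ to a finite monoid that recognises all the constraints. Let $E$ be the set of equations of $\cS$ of the form $X=YZ$. A \emph{scheme} consists of:
\begin{itemize}
\item a set $T$ with an action of $\Phi$, where $|T|\leq3K|\Phi||E|$;
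\item words $\mathbf x_e,\mathbf y_e,\mathbf z_e\in T^*$ of length at most $K$, for each $e\in E$;
\item elements $m_{t,i}\in N$, for $t\in T$ and $1\leq i\leq K$.
\end{itemize}
Up to renaming there are finitely many schemes, and we can list them. To each we attach two systems.

The system $\cT$ is over $M$ and has variables $B_{t,i}$. Write $B_t=B_{t,1}\cdots B_{t,K}$, and $B_{t_1\cdots t_j}=B_{t_1}\cdots B_{t_j}$. Its conditions are
\[
B_{\varphi t}=\varphi(B_t),\qquad B_{\mathbf x_e}=B_{\mathbf y_e}B_{\mathbf z_e},\qquad\mu(B_{t,i})=m_{t,i},
\]
for all $\varphi$, $t$, $e$ and $i$.

The system $\cW$ is over the free monoid on $\Omega=\Delta\sqcup T$, on which $\Phi$ acts by twists in the same way as on $\Delta^*$. Define $\hat\mu\colon\Omega^*\to N$ by $\hat\mu(\delta)=\mu(\prod_{a\in\delta}a)$ and $\hat\mu(t)=m_{t,1}\cdots m_{t,K}$. The variables of $\cW$ are those of $\cS$, together with $U_e$ and $V_e$ for $e\in E$. We keep each equation $X=\varphi Y$, and replace each constraint $X\in L$ by $\hat\mu(X)\in\mu(L)$. Each equation $e\colon X=YZ$ is replaced by
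\begin{equation}\label{eq:split}
X=U_e\,\mathbf x_e\,V_e,\qquad Y=U_e\,\mathbf y_e,\qquad Z=\mathbf z_e\,V_e.
\end{equation}

\emph{Any two solutions combine.} Let $\rho$ solve $\cT$ and let $\omega$ solve $\cW$. Define a homomorphism $\pi_\rho\colon\Omega^*\to M$ by $\delta\mapsto\prod_{a\in\delta}a$ and $t\mapsto\rho(B_t)$. The conditions of $\cT$ say that
\[
\pi_\rho\varphi=\varphi\pi_\rho,\qquad\pi_\rho(\mathbf x_e)=\pi_\rho(\mathbf y_e)\pi_\rho(\mathbf z_e),\qquad\mu\pi_\rho=\hat\mu.
\]
So $\pi_\rho\omega$ satisfies, respectively, the equations $X=\varphi Y$, the equations in $E$ (by \eqref{eq:split}), and the constraints. It is therefore a solution of $\cS$.

\emph{Every solution of width at most $r$ arises, with $\rho$ of width at most $r-1$.} Let $\sigma$ be such a solution. For each $e\in E$, Proposition~\ref{prop:blocks}(3) gives sequences $\mathbf u_e,\mathbf v_e,\mathbf x_e,\mathbf y_e,\mathbf z_e$. Let $T$ be the union of the $\Phi$-orbits of the blocks occurring in the sequences $\mathbf x_e,\mathbf y_e,\mathbf z_e$, which we now regard as words over $T$. By Proposition~\ref{prop:blocks}(1) and (2), each $t\in T$ factors as $\rho(B_{t,1})\cdots\rho(B_{t,K})$ with all factors in $M_{r-1}$. Put $m_{t,i}=\mu\rho(B_{t,i})$. This defines a scheme. By cancellation, the product of $\mathbf x_e$ equals that of $\mathbf y_e\mathbf z_e$, so $\rho$ solves $\cT$.

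For a block $b$, let $\enc(b)\in\Omega^*$ be the single letter $b$ if $b\in T$, and $\step(b)$ otherwise. Extend $\enc$ to sequences by concatenation. Then $\pi_\rho\enc(b)=b$, and $\enc$ commutes with twists because $T$ is invariant. Put
\[
\omega(X)=\enc\beta(\sigma X),\qquad\omega(U_e)=\enc(\mathbf u_e),\qquad\omega(V_e)=\enc(\mathbf v_e).
\]
The equations $X=\varphi Y$ hold by Proposition~\ref{prop:blocks}(1), and \eqref{eq:split} holds by construction. The constraints hold because $\hat\mu\omega(X)=\mu\sigma(X)$. So $\omega$ solves $\cW$, and $\pi_\rho\omega(X)=\sigma(X)$ for each variable $X$ of $\cS$.

Finally, for each scheme, Corollary~\ref{cor:words} gives the solutions of $\cW$ as an EDT0L relation. The inductive hypothesis gives an EDT0L relation whose image consists of solutions of $\cT$, and includes all those of width at most $r-1$. By Lemma~\ref{lem:closure} we can substitute the second into the first as prescribed by $\pi_\rho$, discard the coordinates $U_e$ and $V_e$, and take the union over all schemes. The result has the two required properties.
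\end{proof}

\section{Solution languages in groups}\label{sec:groups}

We isolate the data needed to apply Theorem~\ref{thm:traces} to a group, and then construct it for every group in $\cG$.

\begin{dfn}
A \emph{trace structure} on $G$ consists of a trace monoid $M$, a map $\nu\colon G\to M$, a finite monoid generating set $S$ and a one-way transducer, such that:
\begin{enumerate}
\item[(T1)] $\nu(G)$ is recognisable;
\item[(T2)] the \emph{multiplication table} $\{(\nu(g),\nu(h),\nu(gh)):g,h\in G\}$ is Diophantine;
\item[(T3)] on every word representing $\nu(g)$, the transducer outputs a word over $S$ representing $g$.
\end{enumerate}
The structure is \emph{symmetric} if some reversing twist $\iota$ satisfies $\nu(g^{-1})=\iota\nu(g)$ for all $g$. Its \emph{normal form} $\eta$ sends $g$ to the output on $\lex\nu(g)$.
\end{dfn}

By (T3), $\nu$ is injective. By (T1) and Lemma~\ref{lem:lex}, $\eta(G)$ is the image of a regular language under a one-way transducer, so $\eta$ is regular.

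\begin{proposition}\label{prop:structure}
If $G$ has a trace structure, then the solution language of every finite system of equations and inequations, with respect to $\eta$, is an effectively constructible EDT0L language.
\end{proposition}

\begin{proof}
After adding variables, we may assume that each condition is $XY=Z$, $X\neq1$, or $X=s$ with $s\in S\cup\{1\}$. By (T1) and (T2), the image under $\nu$ of the original solution set is then effectively Diophantine. Theorem~\ref{thm:traces} and Lemma~\ref{lem:closure} give an EDT0L language of words $w_1\#\cdots\#w_n$ representing exactly these tuples of traces.

Regard $\#$ as a letter dependent on all others. The transducer of Lemma~\ref{lem:lex} then replaces each $w_i$ by the least word representing the same trace. Next run the transducer of (T3) on each of the $n$ pieces. By Lemma~\ref{lem:transducer} the result is EDT0L, and it is the solution language.
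\end{proof}

\subsection{Virtually special cubulated groups}

\begin{lem}\label{lem:cubical}
Every virtually special cubulated group $G$ has a symmetric trace structure.
\end{lem}

\begin{proof}
Let $G$ act on $\widetilde Y$, and let $H$ be a finite index subgroup acting freely with special quotient $Y$. Passing to a finite cover, we may assume that $H$ is normal. We use the notation of Section~\ref{sub:special}. The finite group $F=G/H$ acts on $Y$, and hence on $\Sigma_0$, preserving independence and commuting with the bar. Write $f_g$ for the image of $g$ in $F$. Then $\lambda(gp,gq)=f_g\lambda(p,q)$.

Fix a vertex $o$ of $\widetilde Y$, with image $o_Y$ in $Y$, and put $\lambda_g=\lambda(o,go)$. We have
\begin{equation}\label{eq:cocycle}
\lambda_{gh}=\lambda_g\cdot f_g\lambda_h\ \text{ in }A_Y,\qquad\qquad\lambda_{g^{-1}}=f_g^{-1}\overline{\lambda_g}\ \text{ in }M^0.
\end{equation}
The trace $\lambda_g$ determines $go$, and $H$ acts freely, so the pair $(f_g,\lambda_g)$ determines $g$.

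Let $\Sigma=F\sqcup(\Sigma_0\times F)$. Each letter of $F$ is independent of all other letters. The letters $(a,f)$ and $(b,f')$ are independent when $f=f'$ and $a,b$ are independent. For $x\in M^0$, let $x^{(f)}$ be the trace obtained by replacing each letter $a$ with $(a,f)$. Define
\[
\nu(g)=f_g\cdot\lambda_g^{(f_g)}.
\]
By \eqref{eq:cocycle}, symmetry is provided by the reversing twist with $f\mapsto f^{-1}$ and $(a,f)\mapsto(f^{-1}\bar a,f^{-1})$.

(T1) The words representing the traces $\lambda_g$ with $f_g=f$ are exactly the reduced words that label a path in $Y$ from $o_Y$ to $fo_Y$. This is a regular language, and (T1) follows.

(T2) Identify $M^0$ with its copy whose second coordinate is $1$. The bar, the action of $F$ on $M^0$, and the maps $x\mapsto x^{(f)}$ are all restrictions of twists of $M$. So for fixed $f$, the relation between $\nu(g)$ and $\lambda_g$, for $f_g=f$, is Diophantine. By \eqref{eq:cocycle} and \eqref{eq:tripod}, $gh=k$ holds if and only if $f_gf_h=f_k$ and there are $P,Q,R\in M^0$ with
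\[
\lambda_g=PR,\qquad f_g\lambda_h=\overline RQ,\qquad\lambda_k=PQ.
\]
We take the union over all values of $f_g$ and $f_h$.

(T3) Choose a lift $\tilde p$ of each vertex $p$ of $Y$, with $o$ the lift of $o_Y$. For an oriented edge $e$ from $p$ to $q$, let $h_e\in H$ be such that the lift of $e$ starting at $\tilde p$ ends at $h_e\tilde q$. For $f\in F$, let $t_f$ be the element of the coset $f$ taking $o$ to the chosen lift of $fo_Y$. Let $S$ consist of the $h_e$ and the $t_f$.

The transducer follows its input as a path $e_1\cdots e_m$ in $Y$ from $o_Y$, remembers the letter $f\in F$, and outputs $h_{e_1}\cdots h_{e_m}t_f$. On a word representing $\nu(g)$, this element lies in $Hg$ and takes $o$ to $go$. So it equals $g$.
\end{proof}

The normal form is thus a word for an element of $H$ followed by a coset representative, as in \cite{EL}. For a right-angled Artin group acting on the universal cover of its Salvetti complex, it is the shortlex normal form (omitting $t_1=1$).

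\subsection{Virtually abelian groups}
Not every virtually abelian group is cocompactly cubulated, so these need a separate construction.

\begin{lem}\label{lem:abelian}
Every virtually abelian group $G$ has a symmetric trace structure.
\end{lem}

\begin{proof}
Let $\Z^k$ be a normal subgroup of finite index, with quotient $F$ acting on $\Q^k$ by conjugation. Write $f_g$ for the image of $g$ in $F$. Choose a set-theoretic section $s\colon F\to G$, and average in $\Q^k$:
\[
v(g)=\frac1{|F|}\sum_{f\in F}g\,s(f)\,s(f_gf)^{-1}.
\]
Then $v(gh)=v(g)+f_gv(h)$, and $v(a)=a$ for $a\in\Z^k$. Hence the pair $(v(g),f_g)$ determines $g$.

Let $\Pi$ be the convex hull of the images of the standard basis under the maps $\pm f$, for $f\in F$. The cones over the barycentric subdivision of the boundary of $\Pi$, together with $\{0\}$, form a complete rational simplicial fan invariant under these maps. Let $B$ consist of the first non-zero point of $\Z^k$ on each ray. For $g\in G$, let $B_g\subseteq B$ span the cone containing $v(g)$ in its relative interior. Let $U$ be the set of $u\in G$ for which all coordinates of $v(u)$ with respect to $B_u$ lie in $(0,1]$. It is finite, since $v$ takes values in $\frac1{|F|}\Z^k$. Every $g\in G$ has a unique expression
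\[
g=\Big(\prod_{b\in B_u}b^{n_b}\Big)u,\qquad u\in U,\quad n_b\geq0.
\]

Let $M$ be the free commutative monoid on $U\sqcup(B\times F)$, and put $\nu(g)=u\prod_b(b,f_u)^{n_b}$. Condition (T1) is clear. For (T3), output $b$ on reading $(b,f)$, and output $u$ at the end. Since $v(g^{-1})=-f_g^{-1}v(g)$, symmetry is provided by $u\mapsto u^{-1}$ and $(b,f)\mapsto(-f^{-1}b,f^{-1})$.

For (T2), fix the three elements of $U$, with compatible images in $F$. The condition $gh=k$ becomes $v(g)+f_gv(h)=v(k)$, which is a system of linear equations in the exponents. Write each trace as its letter of $U$ times variables constrained to be powers of single letters. Every permutation of the letters gives a twist, so all these powers can be converted to powers of one fixed letter. After clearing denominators and moving negative terms across, the linear equations become equations between such powers.
\end{proof}

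\begin{rmk}
Symmetry is needed only for graph products. Without it we may let $\nu(g)$ be the word $a_1^{x_1}\cdots a_k^{x_k}t$, read in a free commutative monoid, where the $a_i$ form a basis and $t$ lies in a transversal. The same argument gives (T1)--(T3). So Proposition~\ref{prop:structure} recovers the EDT0L theorem of \cite{EL} in its original normal form.
\end{rmk}

\subsection{Graph products and finite index subgroups}
In a graph product of groups $G_v$, a \emph{syllable} is a non-trivial element of some $G_v$. A product of syllables is \emph{reduced} if no two syllables from the same $G_v$ are separated only by syllables from neighbours of $v$. By Green's theorem \cite{Green}, each element has a reduced expression, which is unique up to exchanging consecutive syllables from adjacent vertices.

\begin{lem}\label{lem:graph}
The class of groups with a symmetric trace structure is closed under finite graph products and finite index subgroups.
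\end{lem}

\begin{proof}
Let $G'$ have finite index in $G$, and restrict $\nu$ to $G'$. A finite automaton can follow the coset of the output of the transducer, so $\nu(G')$ is recognisable. This gives (T1) and (T2). For (T3), compose with Reidemeister--Schreier rewriting, which is performed by a one-way transducer.

Now let $G$ be a graph product of groups $G_v$ with structures $\nu_v\colon G_v\to M(\Sigma_v,I_v)$. The \emph{$v$-letters} are those of $\Sigma_v$, together with two new brackets $\langle_v$ and $\rangle_v$ that are dependent on all $v$-letters. Keep the relations $I_v$. For $u\neq v$, make the $u$-letters independent of the $v$-letters exactly when $u$ and $v$ are adjacent. For a syllable $g\in G_v$, put $[g]=\langle_v\,\nu_v(g)\,\rangle_v$. For a reduced expression, put
\[
\nu(g_1\cdots g_m)=[g_1]\cdots[g_m].
\]
This is well defined by Green's theorem. Symmetry is provided by the reversing twist $\iota$ that restricts to each $\iota_v$ and exchanges each pair of brackets.

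(T1) We claim that a word represents an element of $\nu(G)$ if and only if the following regular condition holds for each $v$: once the letters of the neighbours of $v$ are deleted, every maximal factor of $v$-letters represents some $[g]$. Necessity is clear. For sufficiency, the first letter is some $\langle_v$, and only letters of $v$ and its neighbours occur before the first $\rangle_v$. So we can move a trace $[g]$ to the front and continue by induction. The resulting expression is reduced, since otherwise some maximal factor would contain two opening brackets.

(T3) Run the transducers of the vertex groups side by side, restarting the one for $v$ at each $\langle_v$ and finishing it at each $\rangle_v$. Consider a word representing $[g_1]\cdots[g_m]$, where the expression need not be reduced. It can be sorted into a concatenation of words for $[g_1],\ldots,[g_m]$ by exchanging consecutive letters of adjacent vertices. Such exchanges do not change the element represented by the output, which is therefore $g_1\cdots g_m$. This proves (T3). It also shows that
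\begin{equation}\label{eq:eval}
\nu(g)=[g_1]\cdots[g_m]\quad\text{implies}\quad g=g_1\cdots g_m.
\end{equation}

(T2) We use the usual description of products, as in \cite{DL}. Given $g$ and $h$, choose reduced expressions $g=g'k$ and $h=k^{-1}h'$ in which $k$ has as many syllables as possible. Let $C$ be the set of vertices $v$ such that some reduced expression for $g'$ ends with a syllable $a_v\in G_v$, and some reduced expression for $h'$ begins with a syllable $b_v\in G_v$. Then $C$ is a clique, and we have reduced expressions $g'=p\prod_Ca_v$ and $h'=(\prod_Cb_v)q$. By maximality, $a_vb_v\neq1$.

The expression $p\,(\prod_Ca_vb_v)\,q$ is reduced. Indeed, two offending syllables, at a vertex $u$ say, would have to lie one in $p$ and one in $q$. Then $u$ would be adjacent to every vertex of $C$, and would also belong to $C$, which is impossible. So with $P=\nu(p)$, $Q=\nu(q)$ and $R=\nu(k)$,
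\[
\nu(g)=P\prod_{v\in C}[a_v]\;R,\qquad\nu(h)=\iota(R)\prod_{v\in C}[b_v]\;Q,\qquad\nu(gh)=P\prod_{v\in C}[a_vb_v]\;Q.
\]
Conversely, by \eqref{eq:eval}, every triple in $\nu(G)^3$ of this form lies in the multiplication table, for any clique $C$ and any $P,Q,R\in\nu(G)$.

Twists of $M(\Sigma_v,I_v)$ extend to the whole monoid, and its recognisable subsets remain recognisable. So the set of triples $([a_v],[b_v],[a_vb_v])$ is Diophantine for each $v$. Taking the union over all cliques gives (T2).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Every group in $\cG$ has a regular normal form with respect to which the solution language of every finite system of equations and inequations is an effectively constructible EDT0L language. It is decidable whether such a system has no, finitely many or infinitely many solutions.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:cubical}, \ref{lem:abelian} and~\ref{lem:graph}, the group has a trace structure, so Proposition~\ref{prop:structure} applies. Solutions correspond bijectively to words of the solution language, and emptiness and finiteness are decidable for EDT0L languages.
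\end{proof}

\begin{cor}\label{cor:examples}
The conclusion of Theorem~\ref{thm:main} holds, and so the existential theory is decidable, for the following groups:
\begin{enumerate}
\item semidirect products of a right-angled Artin group with a finite group acting by graph symmetries and inversions;
\item Coxeter groups with no irreducible affine parabolic subgroup of rank at least three;
\item cocompactly cubulated groups that are hyperbolic, or hyperbolic relative to virtually abelian subgroups;
\item graph products of groups from (1)--(3) and virtually abelian groups.
\end{enumerate}
\end{cor}

\begin{proof}
The groups in (1) act properly and cocompactly on the universal cover of the Salvetti complex, which is special. A Coxeter group acts properly on its Niblo--Reeves cube complex \cite{NR}. This action is virtually special \cite{HW10}, and is cocompact under the hypothesis in (2) \cite{CM}. In (3) the action is virtually special by \cite{Agol} and \cite{OR} respectively. So all the listed groups lie in $\cG$.
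\end{proof}

In (3), the hyperbolic case is already contained in \cite{CE}, and decidability in the torsion-free relatively hyperbolic case is due to Dahmani \cite{Dahmani}.

\section{Multivariable finite-state automata}

An \emph{$n$-variable finite-state automaton} is a finite automaton whose edges are labelled by $n$-tuples of words. It accepts the coordinatewise products of the labels along its accepting paths. By \cite{EL}, in a virtually abelian group such automata accept the tuples of normal forms of solutions to any system. One equation is enough for the converse.

\begin{proposition}\label{prop:converse}
Let $\eta$ be any normal form for $G$. If $\{(\eta(g),\eta(g^{-1})):g\in G\}$ is accepted by a $2$-variable finite-state automaton, then $G$ is virtually abelian.
\end{proposition}

\begin{proof}
Read the labels in $G\times G$, and fix an accepting path $\gamma$ with label $(g,g^{-1})$. Inserting a closed path at some point of $\gamma$ changes the label to $(sg,g^{-1}s')$. Here $s$ is the first label of the closed path, conjugated by the first label of the preceding part of $\gamma$. Similarly $s'$ is its second label, conjugated using the following part. The new path is accepting, so $s'=s^{-1}$.

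Take a second closed path, at the same or a later point, with corresponding elements $t$ and $t'=t^{-1}$. Inserting both gives the label $(stg,\,g^{-1}s^{-1}t^{-1})$. This path is also accepting, so $st=ts$. Hence the elements $s$ that arise from $\gamma$ generate an abelian subgroup $A_\gamma$.

Every accepting path is obtained from an accepting path $\gamma$ without repeated states by inserting a closed path at each state. Its first label then lies in the coset $A_\gamma g$. There are finitely many such $\gamma$, so $G$ is covered by finitely many cosets of abelian subgroups. By Neumann's lemma \cite{Neumann}, one of these subgroups has finite index.
\end{proof}

\section{Further work}
Lemma~\ref{lem:cubical} needs the whole group to act on the cube complex. We have therefore not shown that Theorem~\ref{thm:main} holds for every group with a compact special subgroup of finite index, or even for every finite extension of a right-angled Artin group. Nor does it cover Coxeter groups in general, since their actions on Niblo--Reeves complexes need not be cocompact. It would be interesting to know whether Proposition~\ref{prop:blocks} has a counterpart in either setting, and whether the construction in Theorem~\ref{thm:main} can be carried out in polynomial space.

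\end{document}
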